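# Continuum Limit of Wilson-Line Operators in Large Momentum Effective Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Large-momentum effective theory obtains parton distributions from lattice matrix elements of quark and gluon fields joined by Wilson lines. The accepted renormalization of these operators relies on power counting for an auxiliary "heavy quark", whose propagator is not covered by the known lattice power-counting theorem. We prove the missing theorem and obtain a quantitative continuum limit. One mass counterterm, together with one factor for each end, corner and field insertion, suffices at every order of lattice perturbation theory. In natural units the remaining error is at most $a/b$ times a power of $\ln a$, where $a$ is the lattice spacing and $b$ is the shortest length in the operator. The result covers quark, gluon and three-parton operators on straight, staple-shaped and general axis-parallel paths. The limit does not depend on link smearing.

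## I. Introduction

Parton distributions describe how quarks and gluons share the momentum of a hadron, and computing them from QCD is a central task of lattice gauge theory. Their light-cone definition cannot be used in Euclidean space. Large-momentum effective theory (LaMET) [1] replaces it by equal-time correlations in a fast hadron, with the fields joined by a spatial Wilson line. Every such calculation requires an extrapolation to zero lattice spacing. One therefore needs to know that the renormalized operator has a continuum limit, and how fast the limit is approached.

The expected form of the renormalization is well known. Building on early work on Wilson lines [2], Ji, Zhang and Zhao [3] represented the line by an auxiliary "heavy quark". They concluded that the straight quark operator needs only a mass counterterm and two endpoint factors, in both dimensional and lattice regularization. Ishikawa, Ma, Qiu and Yoshida [4] reached this form through an all-order analysis of continuum diagrams, and gluon and three-parton operators followed [5,6]. Green, Jansen and Steffens [7] formulated the auxiliary field on the lattice. They explained the mixing found at one loop [8], predicted the pattern for paths with corners, and classified the $O(a)$ effects in Symanzik's effective theory. Symmetry arguments applied to the whole operator allow more mixing than this, both for staples [9] and for gluon operators [10].

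On the lattice, the all-order statements rest on an unproved step. Ref. [3] takes the renormalizability of the auxiliary theory from Bagan and Gosdzinsky [11], who state that they assume Weinberg's theorem for it. Reisz's power-counting theorem, which underlies the renormalizability of lattice gauge theory [12], does not apply, because the static propagator does not fall off in transverse momentum. Sommer [13] records the renormalizability of the static theory as unproved for this reason, and a recent review [14] states the all-order result for the continuum. We know of no proof in lattice regularization, and of no proved bound on the discretization error.

In this paper we supply both. We first prove a power-counting theorem for lattice QCD with auxiliary fields, and then use the exact lattice BRST symmetry to determine the counterterms. Their form is the one anticipated in Refs. [3–7]. What is new is the proof that they suffice on the lattice, an error bound at every order that is uniform down to short Wilson lines, and the independence of the limit from the discretization.

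The method is the perturbative renormalization group [15], which has been applied to lattice scalar theory in Ref. [16], combined with the BRST identity for a Wilsonian action [17]. The additional ingredient is a way of integrating out a momentum slice that respects the ordering along the line. It is related to the grouping into gauge-link-irreducible diagrams in Ref. [4].

## II. Lattice QCD with Auxiliary "Heavy-Quark" Fields

Consider $SU(N)$ gauge theory on $a\mathbb Z^4$, with lengths measured in units of the inverse renormalization scale. The action $S$ contains:

- the plaquette action, and Wilson quarks of masses $m_f\ge0$ with an optional clover term;
- the covariant gauge-fixing term with parameter $\xi>0$, and the ghost and measure terms;
- source terms $K_\phi\, s\phi$ for the BRST variations of $\phi=A,c,\psi,\bar\psi$.

The weight is $e^{-S/\hbar}$, where $\hbar$ counts loops. Gluon fields sit at link midpoints. In continuum notation $D=\partial+gA$, $sA=Dc$, $sc=-gc^2$, $s\psi=-gc\psi$ and $s\bar c=\xi^{-1}\partial\cdot A$. The fields $A,c,\bar c$ have dimension 1, the quarks have dimension $3/2$, and $[K_\phi]=3-[\phi]$.

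We use the following standard facts [12,18]. The lattice BRST transformation acts on the links as an infinitesimal gauge transformation, preserves the action and the measure, and is nilpotent on $A,c,\psi,\bar\psi$. The action depends on $\bar c$ and $K_A$ only through $K_A+\partial\bar c$.

Counterterms are introduced by

$$g_0=Z_gg,\quad A_0=Z_3^{1/2}A,\quad (c_0,\bar c_0)=Z_c^{1/2}(c,\bar c),\quad \psi_0=Z_f^{1/2}\psi,\quad \xi_0=Z_3\xi,$$

with the mass term written as $(m_f+m_f^c)\bar\psi_f\psi_f$. The sources are rescaled so that $\phi_0K_{\phi,0}=(Z_3Z_c)^{1/2}\phi K_\phi$, which preserves the form of the BRST identity. We write $S=S_0+V$, where $S_0$ is the free action and $C$ is its propagator.

Let a path join the *marked points* $x_0,\dots,x_m$ by axis-parallel segments with Wilson lines $W_1,\dots,W_m$. We study

$$O=\Phi_mW_m\Phi_{m-1}\cdots\Phi_1W_1\Phi_0 .\tag{1}$$

For fundamental lines the ends are $\Phi_0=\psi$ and $\Phi_m=\bar\psi$, with open Dirac indices. For adjoint lines they are components of the traceless clover field strength $F_{\mu\nu}$. An interior marked point is a right-angle corner with $\Phi_k=1$. On a fundamental line it may instead be an insertion $\Phi_k=F_{\mu\nu}$ between two segments with the same direction.

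Let $L$ be the length of the path and $D_O=\sum_k[\Phi_k]$. Let $b>0$ be the smallest of the segment lengths and of the distances between non-consecutive segments.

The links $U$ in the Wilson lines may be smeared. We require only that $U$ be a fixed smooth function of finitely many nearby links, covariant under gauge transformations, the hypercubic group and charge conjugation. On smooth fields it must satisfy $U=1-agA_n+O(a^2)$, where $n$ is the direction of the segment.

For each segment we introduce a field $Q(t)$ on the infinite lattice line containing it. Its action is $\sum_t\bar Q\mathcal DQ$, with [7,19]

$$(\mathcal DQ)(t)=Z_Q\left[Q(t)-e^{a\delta m}U(t-a)Q(t-a)\right].\tag{2}$$

There are no $Q$ loops, and the propagator in a gauge field is

$$\mathcal D^{-1}(t,t')=Z_Q^{-1}\theta(t-t')e^{\delta m(t-t')}W(t,t')=G+G\Sigma G+\cdots .\tag{3}$$

Here $G=\theta$ with $\theta(0)=1$, and $\Sigma=G^{-1}-\mathcal D$ is the *line vertex*.

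Each marked point becomes a *marked vertex* $E_k$. It consists of $\Phi_k$, a constant $Z^{(k)}$, and one or two $Q$ legs, each with a factor $Z_Q^{1/2}$. The sum of all *chains* $E_mG\Sigma G\cdots G\Sigma GE_0$ is

$$O_R=e^{\delta m L}\,\Phi_mZ^{(m)}\,W_m\cdots Z^{(1)}\Phi_1\,W_1\,Z^{(0)}\Phi_0 .\tag{4}$$

With $n$ the direction of the adjoining segment, $i,j$ transverse to it, and $\Pi_\pm=(1\pm\gamma\cdot n)/2$, the constants are as follows.

| Marked point | $Z^{(k)}$ |
|---|---|
| quark end | $Z_+\Pi_++Z_-\Pi_-$ |
| gluon end $F_{ni}$ or $F_{ij}$ | $Z_E$ or $Z_B$ |
| insertion $F_{ni}$ or $F_{ij}$ | $Z'_E$ or $Z'_B$ |
| corner | $Z_\angle$ |

At a vertex with $F_{ni}$ we also allow *contact counterterms*, in which $F_{ni}$ is replaced by $A_i$ and $\mathcal D$ acts on one $Q$ leg (compare Refs. [2,5]). The factor $\mathcal D$ cancels a propagator between separated points, so these terms contribute exactly zero to $O_R$. Like $Z_Q$, they serve only to renormalize subgraphs.

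Let $\mathcal M_a$ be a connected Green's function of $O_R$ with any number of elementary fields, at $K=0$. Each field is integrated against a test function $J$ whose Fourier transform is smooth and compactly supported. Infinite-volume perturbation theory is defined with a smooth infrared cutoff in $C$, which is removed at the end.

**Theorem.** *The counterterms can be chosen as formal power series, independent of the path and of the external fields, such that the following holds at every order. The infrared cutoff can be removed, $\mathcal M_a$ has a limit $\mathcal M$ as $a\to0$, and*

$$|\mathcal M_a-\mathcal M|\le \text{const}\cdot b^{-D_O}\,\frac ab\,|\ln a|^q\tag{5}$$

*for $b\le1$, $L\le c_0b$ and sufficiently small $a/b$. The exponent $q$ depends on the order, and the constant is independent of $a$ and $b$. The limit does not depend on the smearing or on the clover term.*

Here $c_0$ is any fixed number. The counterterms may depend on $a$, $\xi$, the quark masses, the color representation and the discretization. Below, $\lesssim$ hides constants that depend on the order but not on $a$, $b$ or the scale, and $p(\cdot)$ denotes a polynomial in the absolute values of its arguments.

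## III. Power Counting for Effective QCD with "Heavy Quarks"

We will show that all $a$ dependence that survives the continuum limit is carried by finitely many local coefficients. Gauge invariance is not used in this section.

### Integrating out a slice

Choose a smooth, even, compactly supported product function $\eta\ge0$ that equals 1 near the origin and satisfies $\sum_{n\in\mathbb Z^4}\eta(k+2\pi n)=1$. At lattice points, $C(x)$ is the Fourier integral of $\eta(ak)C(k)$ over all of $\mathbb R^4$. The same holds in one dimension for $G(k)=a/(1-e^{-iak})$, with $k\to k-i0$. We may therefore regard propagators as smooth functions, and lattice vertices as sums of point measures.

Let $\chi$ be smooth and radial, equal to 1 for $|k|\le\frac12$ and to 0 for $|k|\ge1$. At the scale $\lambda_j=2^j$ the *soft* propagators are

$$C_j=\chi(\lambda_jk)C(k),\qquad G_j=\chi(\lambda_jk)G(k),$$

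and the remainders are *hard*. The first step integrates out the hard parts at a scale $\lambda_{j_a}$ that is a large, bounded multiple of $a$. Later steps integrate out the slices $C_j-C_{j+1}$ and $G_j-G_{j+1}$.

Assign $Q$ dimension zero and use units in which $\lambda_j=1$. Uniformly in $a$ and $j$:

- **(P1)** Each slice, including the first, is a Schwartz function whose Fourier transform vanishes near $k=0$.
- **(P2)** $G_j(t)$ and its derivatives are bounded, and decrease faster than any power as $t\to-\infty$. The same holds for the full $G$ in the first step.
- **(P3)** Passing to a finer lattice changes a slice or $G_j$ by $O(a/\lambda_j)$, in the same senses.

These properties follow from the Fourier transforms. On the support of $\eta$, the propagator between $\phi$ and $\phi'$ is singular only at $k=0$ and obeys $|\partial^\alpha C|\lesssim|k|^{[\phi]+[\phi']-4-|\alpha|}$. Its lattice correction is smaller than this bound by a factor $a|k|$. Also $G(k)=1/(ik)+a/2+O(a^2k)$.

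One step is defined as follows. Average over the slice of $\phi$ with weight $e^{-V_j/\hbar}$, holding the softer fields fixed. Connected graphs without the chain give $V_{j+1}$.

In a graph with the chain, call the $Q$ propagators *bonds*. Deleting the bonds splits the graph into connected components. A bond is *covered* if one component meets the chain on both sides of it. Covered bonds keep the whole propagator $G_j$. On each uncovered bond we write $G_j=(G_j-G_{j+1})+G_{j+1}$, and we cut the chain at every $G_{j+1}$.

No component joins two of the resulting *pieces*, so the sum over graphs factorizes into sums over pieces. Pieces with no marked point define $\Sigma_{j+1}$, and pieces with one define $E_{k,j+1}$. We call both kinds *short*. They do not depend on the segment lengths.

A complete graph is *long* if one of its pieces contains two or more marked points. Long graphs are collected in a functional $H_{j+1}$, together with the slice average of $H_j$. The average of $O_R$ over all hard fields is then exactly

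$$P_j=H_j+\sum E_{m,j}\,G_j\Sigma_jG_j\cdots G_j\Sigma_jG_j\,E_{0,j}.\tag{6}$$

Two steps give the same vertices as one step with the summed slices, since in both cases a bond that is covered at either stage ends up carrying the whole propagator. The vertices are thus independent of the choice of $j_a$.

Keeping the whole propagator on covered bonds is essential. It ensures that no vertex has more than two $Q$ legs. If $Q$ were sliced like an ordinary field, all the interactions $(\bar QQ)^r$ would be generated, and all would be relevant.

Give a term with $\ell$ loops and $e$ legs the index $\nu=2\ell+e-2$, where each $K$, each $J$ and each marked point counts as two legs. This index is additive over the vertices of a graph, and every vertex has $\nu\ge1$. Hence finitely many graphs contribute at each order. Except in the trivial graph, which is one uncontracted vertex, every vertex has smaller $\nu$ than the graph, or equal $\nu$ and smaller $\ell$. This is the ordering we use for induction.

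Choose $\lambda_{j_a}/a$ larger than the number of legs of any vertex needed at the given order. After the first step the total momentum entering a vertex is then below $2\pi/a$. By Poisson summation, the lattice sum over its position equals the integral. From then on we take $V_j$ to be translation invariant, and $\Sigma_j$ to be invariant along its line.

### Bound on a graph

A vertex $X$ of given order is a finite sum of terms $\int d\mu(y_1,\dots,y_e)\prod_i\partial^{\alpha_i}\phi_i(y_i)$, where the legs may include $K$ and $Q$. Let $\omega$ be the total dimension of the fields and derivatives in a term. Set

$$(d,D)=(4,4),\quad(1,1),\quad(0,[\Phi_k])$$

for bulk, line and marked vertices respectively. Anchor a bulk vertex at one leg, a line vertex at its $Q$ leg, and a marked vertex at $x_k$. Define

$$\|X\|_\lambda=\sum_{\rm terms}\lambda^{D-d-\omega}\sup_B\int_{{\rm anchor}\,\in B}\left(1+\frac{\rm diam}{\lambda}\right)^w|d\mu| .\tag{7}$$

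Here $B$ is a $d$-dimensional cube of side $\lambda$, and diam is the diameter of the set of legs and anchor. All bounds below hold for every $w$.

We claim that a connected bulk graph or short piece $Y$ with vertices $X_v$ obeys

$$\|Y\|_{\lambda_j}\lesssim\prod_v\|X_v\|_{\lambda_j},\tag{8}$$

with a larger $w$ on the right.

The powers of $\lambda_j$ match by dimensional analysis, so set $\lambda_j=1$. The *gap* of a bond is the argument of its propagator. Let $\rho$ be the sum of the diameters of the vertices, the lengths of all slice propagators, and the negative parts of the gaps of all other bonds. By (P1) and (P2), for any $r$ the integrand is bounded by $(1+\rho)^{-r}$ times the vertex measures weighted with $(1+{\rm diam}_v)^r$.

It remains to control the positive gaps of covered bonds. The component covering such a bond joins two chain vertices, which are therefore $O(\rho)$ apart. They lie on the same or on consecutive segments, with directions $n$ and $n'$ satisfying $n\cdot n'\ge0$. Project their separation on $n+n'$. This shows that a sum of the intervening gaps, with positive coefficients, is $O(\rho)$. Each of these gaps is at least $-\rho$, so each is $O(\rho)$.

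The whole graph thus has diameter $O(\rho)$. For large $r$, the factor $(1+\rho)^{-r}$ absorbs the weight in Eq. (7) and makes the sums over the anchor cubes converge. This proves Eq. (8).

Since graphs are multilinear, the difference of a graph between two lattices obeys the same bound, with one factor replaced by a difference of vertices or by the factor $a/\lambda_j$ from (P3).

### Flow of the vertices

Taylor's formula about the anchor splits a vertex into its *local part*, a polynomial of dimension $\omega\le D$, and an integral remainder $I$. The difference $\omega-D$ is always an integer, so all terms of $I$ have $\omega\ge D+1$. Both parts are bounded by the norm (7) with a larger $w$. The local part is determined by the Taylor coefficients of the vertex at zero momentum, and we express it in a fixed basis modulo total derivatives.

Nontrivial tree graphs have no Taylor coefficients at zero momentum. Indeed, a tree has no covered bond, and each of its slice propagators carries a partial sum of external momenta, so (P1) applies.

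We use the following terms.

- The *masses* are the limits as $j\to\infty$ of the local coefficients of $V_j$ with $\omega<4$.
- The *couplings* are the local coefficients of $V_0$ with $\omega=4$, and all local coefficients of $\Sigma_0$ and $E_{k,0}$.
- Bare vertices are *admissible* if, in lattice units and at each order, they have finite range and coefficients bounded by a power of $|\ln a|$.
- A quantity is *convergent* if its values at spacings $a$ and $a'<a$ differ by $O(a|\ln a|^q)$. The two values may refer to different discretizations, and to paths whose marked points differ by $O(a)$.

**Power-counting theorem.**

**(A)** *Suppose that through $\ell$ loops the bare vertices are admissible, the masses vanish and the couplings are convergent. Then through $\ell$ loops the vertices of the two lattices satisfy*

$$\|X_j\|_{\lambda_j}\le p(j),\qquad \|X_j-X'_j\|_{\lambda_j}\le\epsilon_j\,p(j_a,j),\qquad \epsilon_j=\frac{a}{\min(\lambda_j,1)} .\tag{9}$$

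*This holds for all $j\ge j_a$ in the bulk, and for $j_a\le j\le0$ on the chain. Moreover $P_0$ is convergent when $b=1$, and Eq. (5) holds.*

**(B)** *Suppose that the hypotheses of (A) hold through $\ell-1$ loops and that the $\ell$-loop bare vertices are admissible. Then the $\ell$-loop masses exist, and the $\ell$-loop masses and couplings are $O(a^{\omega-D}|\ln a|^q)$. Adding an $\ell$-loop bare vertex changes the $\ell$-loop Taylor coefficients only by its own.*

To prove Eq. (9), write $X_{j+1}=X_j+Y_j$, where $Y_j$ is the sum of the nontrivial graphs. By induction and Eq. (8), $Y_j$ already satisfies the bounds (9). Admissibility and Eq. (8) give $\|X_{j_a}\|\le p(j_a)$.

Let $v_j$ and $u_j$ be $\lambda_j^{D-\omega}$ times a local coefficient of $X_j$ and $Y_j$ respectively. Then $v_{j+1}=2^{D-\omega}(v_j+u_j)$. Solving from the couplings and from the vanishing masses gives

$$\begin{aligned}
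v_j&=2^{j(D-\omega)}v_0-\sum_{i=j}^{-1}2^{(j-i)(D-\omega)}u_i&&(\text{couplings},\ j\le0),\\
v_j&=v_0+\sum_{i=0}^{j-1}u_i&&(\text{bulk},\ \omega=4,\ j>0),\\
v_j&=-\sum_{i=j}^{\infty}2^{(j-i)(4-\omega)}u_i&&(\text{bulk},\ \omega<4).
\end{aligned}\tag{10}$$

The norm of a term with $\omega\ge D+1$ is at least halved when $\lambda$ doubles. Therefore

$$\|I_j\|_{\lambda_j}\lesssim2^{j_a-j}\|I_{j_a}\|_{\lambda_{j_a}}+\sum_{i=j_a}^{j-1}2^{i-j}\|Y_i\|_{\lambda_i}.\tag{11}$$

A larger $w$ is needed only in $Y_i$, which is built from lower orders, so the loss in $w$ does not accumulate over the scales. Since $2^{j_a-j}p(j_a)$ is bounded by a polynomial in $|j|$, Eqs. (10) and (11) give the first bound in Eq. (9).

For the second bound, apply the same equations to $X-X'$. At $j=j_a$ the first bound suffices, because $\epsilon_{j_a}$ is of order one. The difference of the couplings is at most $a\,p(j_a)$ by hypothesis. Finally, $\epsilon_i\le\epsilon_j$ for $i\ge j$, and $2^{i-j}\epsilon_i\le\epsilon_j$ for $i<j$. Each sum is therefore at most $\epsilon_jp(j_a,j)$, which proves Eq. (9).

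For (B), note that an $\ell$-loop graph containing an $\ell$-loop vertex is a tree. This proves the last statement. It also shows that the $\ell$-loop $u_i$ involve only vertices with fewer loops, so that $|u_i|\le p(i)$. Summing the increments $\lambda_i^{\omega-D}u_i$ from $j_a$ gives the stated size, and the sum converges at infinity when $\omega<D$.

### Complete graphs and the infrared limit

We now finish the proof of (A). Put the origin on the path. For functionals without $Q$ legs, use the *pinned* norm

$$\|P\|_\lambda=\sum_{\rm terms}\lambda^{-\omega}\int\left(1+\frac{\max_i|y_i|}{\lambda}\right)^w|d\mu| .$$

It does not increase with $\lambda$. On terms with at least one leg, it is at least halved when $\lambda$ doubles.

Consider a complete graph at a scale $\lambda_j\le b$, with $\rho$ now in the original units. On each segment the gaps add up to the segment length, up to $O(\rho)$, and each gap is at least $-\rho$. Every chain vertex is therefore within $O(\rho)$ of its own segment, and the graph has diameter $O(L+\rho)$.

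If the graph is long, one piece contains all the bonds of some segment. There are two cases. If a component covering one of these bonds joins non-consecutive segments, then $b\lesssim\rho$. Otherwise all these gaps are $O(\rho)$, by the argument for Eq. (8), and again $b\lesssim\rho$.

Since $L\le c_0b$, the proof of Eq. (8) now bounds a long graph by $b^{-D_O}(\lambda_j/b)^rp(j)$ for every $r$. By induction on the order and summation over scales, $H_j$ obeys the same bound. Moving a vertex by $O(a)$ changes it by terms with one more derivative, of relative norm $O(a/\lambda_j)$. Hence $H_j-H_j'$ obeys this bound with an extra factor $\epsilon_jp(j_a)$.

Choose a scale $\lambda_J\le1$ at which the hard propagators vanish on the momentum supports of the test functions. Let $\lambda_*=2^{j_*}$ be the largest scale not exceeding $b$ or $\lambda_J$. At this scale $L\lesssim\lambda_*$, so the diameter bound also controls the chains in Eq. (6). We obtain

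$$\|P_{j_*}\|\le b^{-D_O}p(j_a),\qquad \|P_{j_*}-P'_{j_*}\|\le b^{-D_O}\,\frac ab\,p(j_a).\tag{12}$$

For $b=1$ and no test functions, this is the convergence of $P_0$.

From $\lambda_*$ on, treat $P_j$ as a single vertex. From $\lambda_J$ on, add the vertices $J\phi$, whose pinned norms are bounded. Graphs with pinned vertices obey Eq. (8), by the argument for bulk graphs. Terms that contain test functions but not $O_R$ stay bounded by $p(j)$.

Every nontrivial graph containing $O_R$ contains it in a pinned vertex of lower order that has at least one leg. By induction, the analogue of Eq. (11) then bounds all terms with legs by $b^{-D_O}2^{j_*-j}p(j_a,j)$.

The term without legs is $\mathcal M_a$ with infrared cutoff $1/\lambda_j$. Its change in one step obeys the same bound, so it converges as $j\to\infty$. For differences, all these bounds gain the factor $\epsilon_{j_*}\lesssim a/b$. Thus

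$$|\mathcal M_a-\mathcal M_{a'}|\le b^{-D_O}\,\frac ab\,p(j_a).$$

The Cauchy criterion gives the limit, its independence of the discretization, and Eq. (5). This completes the proof of (A).

## IV. Renormalization of the QCD Action in Lattice Regularization

We next show that the counterterms of Sec. II make the bulk masses vanish and the bulk couplings convergent. The existence of the bulk continuum limit is Reisz's theorem [12]. We need it with a rate and for the vertices $V_j$, so we give the argument.

Suppress Grassmann signs and sums over positions. BRST invariance states that

$$\Big[\hbar\sum_\phi\frac{\delta^2}{\delta\phi\,\delta K_\phi}-\xi^{-1}(\partial\cdot A)\frac{\delta}{\delta\bar c}\Big]\,\mathcal O\,e^{-S/\hbar}=0,\qquad \mathcal O=1\ \text{or}\ O_R .$$

Commuting $e^{-S_0/\hbar}$ to the left replaces $\hbar\,\delta/\delta\phi$ by $\hbar\,\delta/\delta\phi-\delta S_0/\delta\phi$. Averaging over the hard fields replaces $\phi$ by $\phi+\hbar(1-\chi)C\,\delta/\delta\phi$. The previous combination then becomes $\hbar\chi\,\delta/\delta\phi-\delta S_0/\delta\phi$.

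Write $\mathcal S_j=S_0+V_j$. Take external momenta so small that $\chi=1$ on all their partial sums. The two identities become

$$\sum_\phi\frac{\delta\mathcal S_j}{\delta\phi}\frac{\delta\mathcal S_j}{\delta K_\phi}+\xi^{-1}(\partial\cdot A)\frac{\delta\mathcal S_j}{\delta\bar c}=\hbar\,\mathcal TV_j,\tag{13}$$

$$\mathcal B_jP_j=\hbar\,\mathcal TP_j .\tag{14}$$

Here $\mathcal B_j$ is the linearization of the left side of Eq. (13) about $\mathcal S_j$. The operator $\mathcal T$ contracts a $\phi$ leg and a $K_\phi$ leg with $\chi$, or a $\bar c$ leg and an $A$ leg with $\xi^{-1}\chi(1-\chi)\partial C$. Both kernels are Schwartz functions of the size of a slice times $\lambda_j^{-1}$, so the bounds of Sec. III apply to them.

At tree level the masses vanish and the couplings are those of the continuum action. Assume the hypotheses of (A) through $\ell-1$ loops, and let $\Delta$ be the local polynomial formed from the $\ell$-loop masses and couplings.

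This polynomial has ghost number zero. It is invariant under global color, the flavor phases, the hypercubic group with reflections, and charge conjugation. It depends on $\bar c$ and $K_A$ only through $K_A+\partial\bar c$. Indeed, the only vertex lacking this property is the tree-level $K_A\partial c$, and by (P1) it contributes no Taylor coefficient when contracted. The only possible masses are therefore those of $A^2$ and $\bar\psi_f\psi_f$.

The gluon mass vanishes automatically. Let $\sigma_j$ be the coefficient of $A^2/2$ in $\mathcal S_j$, and let $z_j=1+O(\hbar)$ be the coefficient of $K_A\partial c$. The coefficient of $A\cdot\partial c$ in Eq. (13) gives $\sigma_jz_j=O(\lambda_j^{-2}p(j))$ at $\ell$ loops, because the right side involves only $\ell-1$ loops. The lower orders of $\sigma_j$ are $O(\lambda_j^{-2}p(j))$ by Eq. (9). Hence the $\ell$-loop term of $\sigma_j$ tends to zero as $j\to\infty$.

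Let $\mathcal B$ be the linearized operator for the massless classical continuum action. Its kernel on the allowed polynomials of dimension four is found in the standard way. The $K$-dependent terms multiply $\partial c$ and $g[A,c]$ in $sA$ by two constants, and multiply $sc$ and each $s\psi_f$ by one constant apiece. Nilpotency forces all these constants except that of $\partial c$ to be equal. The two free constants are reproduced by varying $Z_c$ and $Z_gZ_3^{1/2}$.

What is left is independent of $K$ and the ghosts, and is gauge invariant. It is a combination of ${\rm tr}\,F_{\mu\nu}F_{\mu\nu}$ and $\bar\psi_f\gamma\cdot D\psi_f$, which are reproduced by $Z_3$ and $Z_f$. The kernel is thus spanned by the counterterms of Sec. II.

Fix a complement of this kernel. Choose the $\ell$-loop counterterms so that the quark masses in $\Delta$ vanish and $\Delta$ lies in the complement. By (B), this is an invertible linear problem and its solution is admissible.

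We now compare with a *subtracted theory*, obtained by removing from the bare action a lattice polynomial whose local part is $\Delta$. Such a polynomial is found by replacing derivatives with differences and correcting in order of increasing dimension. It is admissible by (B). The subtracted theory has vanishing $\ell$-loop masses and couplings, so (A) applies to it.

It follows that all $\ell$-loop Taylor coefficients of the true $V_0$, other than $\Delta$ itself, are convergent. They differ from those of the subtracted theory only by $O(a|\ln a|^q)$. The dimension-five part of Eq. (13), at $j=0$ and $\ell$ loops, then reads

$$\mathcal B\Delta=\text{convergent}.$$

Since $\mathcal B$ is injective on the finite-dimensional complement, $\Delta$ is convergent. This closes the induction for the bulk.

## V. Renormalization of Non-Local Operators in Lattice Regularization

With the bulk renormalized to all orders, we turn to the couplings on the chain. At tree level they equal their continuum values. Assume that they are convergent through $\ell-1$ loops, and let $\Delta$ now collect the $\ell$-loop local parts of $\Sigma_0$ and of the $E_{k,0}$.

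These have ghost number zero, and $\bar c$ appears only under a derivative. Any term with ghosts or $K$ would then have dimension at least $5/2$, which exceeds $D$. A quark bilinear is excluded for the same reason. Global color symmetry and the cubic group of the transverse directions, including reflections, leave the following terms.

1. **On the line:** $\bar QQ$, $\bar QD_nQ$ and $\bar Q\,h(A_n)Q$. Here $h$ is a color-covariant linear map from $su(N)$ to matrices in the representation of $Q$.
2. **At a corner:** $\bar QQ$.
3. **At a quark end:** $\bar Q\,\Pi_\pm\psi$, or the conjugate terms. Only $1$ and $\gamma\cdot n$ commute with all three reflections $\gamma_i\gamma_5$.
4. **At a field strength:** polynomials $\Phi'$ in $A$ and its derivatives, of dimension at most two, with the cubic symmetry of the given component of $F$. For $F_{ni}$ there are also terms with $A_i$ and one derivative on a $Q$ leg.

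In the last case we used the fact that $F_{ni}$ and $F_{ij}$ are a polar and an axial vector. These are inequivalent irreducible representations, and neither contains a scalar.

Let $\mathcal K$ be the subspace spanned by $\bar QQ$ and $\bar QD_nQ$ on the line, by the terms generated by the $Z^{(k)}$, and by the contact terms. It accounts for every monomial with a derivative on $Q$. We can therefore choose a complement $\mathcal L$, graded by dimension, consisting of $\bar Qh(A_n)Q$ and of polynomials $\Phi'$ that include no nonzero multiple of $F$.

Choose the $\ell$-loop values of $\delta m$, $Z_Q$, the $Z^{(k)}$ and the contact counterterms so that $\Delta\in\mathcal L$. In lattice units this is a triangular linear system with invertible diagonal blocks and $a$-independent coefficients. By (B), its solution is admissible. The conditions involve only short pieces, so the solution does not depend on the path.

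It remains to prove that $\Delta$ is convergent. This is where a divergent gluon coupling on the line, or a mixing of $F_{ni}$ with $A_i/a$, must be excluded.

Take a path with $b=1$ and form the subtracted theory as in Sec. IV. By (A), its functional $\bar P_0$ is convergent through $\ell$ loops. The $\ell$-loop difference $P_0-\bar P_0$ consists of tree graphs with one insertion of the subtracted vertex. For small external momenta the hard bulk propagators in these trees vanish. The difference is then the classical lattice operator with one such insertion, which we call $\delta O_a[\Delta]$.

The $\ell$-loop part of Eq. (14) at $j=0$ contains the $\ell$-loop $P_0$ only through the tree-level $\mathcal B_0$. All its other terms are convergent. Since $\delta O_a$ depends on neither $K$ nor $\bar c$, we obtain

$$s\,\delta O_a[\Delta]=\text{convergent}\tag{15}$$

on fields of small momentum. On fixed smooth fields the left side is a Riemann sum, equal to $s\,\delta O[\Delta]+O(a)|\Delta|$. The continuum variation is

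$$\delta O[\Delta]=\sum_kO\big|_{\Phi_k\to\Phi'_k}+\int_{\rm path}dt\;O\big|_{h(A_n(t))\ \text{inserted}} .\tag{16}$$

We show that $s\,\delta O[\Delta]=0$ implies $\Delta=0$ on $\mathcal L$. First take $c$ supported near the interior of one segment. The first sum in Eq. (16) is then invariant. Color covariance of $h$ gives

$$s\,h(A_n)=h(\partial_nc)+g\,[h(A_n),c],$$

and the commutator cancels against the variations of the adjacent Wilson lines. An integration by parts leaves

$$s\,\delta O=-g\int dt\;O\big|_{h([A_n,c](t))\ \text{inserted}} .$$

The fields at the marked points and at $t$ can be chosen independently, and commutators span $su(N)$. This expression therefore vanishes identically only if $h=0$.

Next take $c$ supported near one marked point. Vanishing of $s\,\delta O$ now says that $\Phi'_k$ is gauge covariant. A covariant polynomial in $A$ of dimension at most two is a constant plus a linear function of $F$. The cubic symmetry excludes the constant. The color structure is unique, because the adjoint representation occurs once in $N\otimes\bar N$ and once in itself. By Schur's lemma, $\Phi'_k$ is then a multiple of the original component of $F$, and so it vanishes in $\mathcal L$.

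Each multilinear component of $s\,\delta O$ depends on the fields only along a compact path. Its Fourier transform is therefore entire, and cannot vanish at all small momenta unless it vanishes identically. Since $\mathcal L$ is finite dimensional, finitely many test configurations of small momentum define an injective linear map $\Lambda$ on $\mathcal L$. On these configurations, Eq. (15) reads

$$\big(\Lambda+O(a)\big)\Delta=\text{convergent}.$$

Applying a left inverse of $\Lambda$ shows that $\Delta$ is bounded, and then that it is convergent. This closes the induction, and (A) gives Eq. (5).

Hypercubic symmetry makes the constants the same for all orientations. Reflection of the segment axis combined with charge conjugation exchanges the two kinds of end, and preserves $G$, the cutoffs and $\gamma\cdot n$. Choosing the complements $\mathcal L$ at the two ends as images of each other gives the same constants at both. The proof of the theorem is complete.

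We list the cases used in LaMET. For the straight quark operator of length $z$,

$$O_R=e^{\delta m\,z}\,\bar\psi(z)\,(Z_+\Pi_++Z_-\Pi_-)\,\Gamma\,(Z_+\Pi_++Z_-\Pi_-)\,W(z,0)\,\psi(0).\tag{17}$$

If the flavors are equal and $\Gamma$ anticommutes with $\gamma\cdot n$, the matrix reduces to $Z_+Z_-\Gamma$. If $\Gamma$ commutes with $\gamma\cdot n$, the combinations $\Pi_\pm\Gamma$ renormalize multiplicatively. With $n$ along Euclidean time, Eq. (17) renormalizes the correlators of two static-light currents, so the theorem also answers the question of Ref. [13] for these correlators.

For a symmetric or asymmetric staple, with $\Pi_\pm$ defined by the first segment,

$$O_R=e^{\delta m L}Z_\angle^2\;\bar\psi\,(Z_+\Pi_-+Z_-\Pi_+)\,\Gamma\,(Z_+\Pi_++Z_-\Pi_-)\,W\,\psi .\tag{18}$$

The pattern found at one loop [8] and predicted in Ref. [7] thus holds at all orders. The further mixings allowed by symmetry [9] need no counterterms.

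Each of the 36 components of the straight gluon operator renormalizes by $e^{\delta m z}$ times $Z_E^2$, $Z_EZ_B$ or $Z_B^2$, with the adjoint $\delta m$. The four pairs of operators that symmetry allows to mix [10] need no mixing counterterm at any order.

## VI. Conclusion

We have proved that quark, gluon and three-parton Wilson-line operators on axis-parallel paths have a continuum limit at every order of lattice perturbation theory. The only counterterms they need are a mass for the line and path-independent factors for the marked points. The limit is independent of link smearing, and the error obeys Eq. (5). That bound depends on the shortest length only through $a/b$ and the natural size $b^{-D_O}$, so it also covers the short distances used in factorization.

The first power of $a$ cannot be improved in general, since the Wilson quark propagator already has an $O(a)$ error at tree level. We have not determined the best exponent $q$. The theorem concerns Green's functions of elementary fields, order by order in the coupling, and it does not establish a nonperturbative continuum limit.

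## References

[1] X. Ji, Phys. Rev. Lett. **110**, 262002 (2013); Sci. China Phys. Mech. Astron. **57**, 1407 (2014).

[2] V. S. Dotsenko and S. N. Vergeles, Nucl. Phys. B **169**, 527 (1980); N. S. Craigie and H. Dorn, Nucl. Phys. B **185**, 204 (1981); R. A. Brandt, F. Neri and M. Sato, Phys. Rev. D **24**, 879 (1981); H. Dorn, Fortsch. Phys. **34**, 11 (1986).

[3] X. Ji, J.-H. Zhang and Y. Zhao, Phys. Rev. Lett. **120**, 112001 (2018).

[4] T. Ishikawa, Y.-Q. Ma, J.-W. Qiu and S. Yoshida, arXiv:1707.03107.

[5] J.-H. Zhang, X. Ji, A. Schäfer, W. Wang and S. Zhao, arXiv:1808.10824; Z.-Y. Li, Y.-Q. Ma and J.-W. Qiu, arXiv:1809.01836.

[6] V. M. Braun, Y. Ji and A. Vladimirov, arXiv:2103.12105.

[7] J. R. Green, K. Jansen and F. Steffens, arXiv:1707.07152; arXiv:2002.09408.

[8] M. Constantinou and H. Panagopoulos, arXiv:1705.11193; M. Constantinou, H. Panagopoulos and G. Spanoudes, arXiv:1901.03862.

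[9] Y. Ji, J.-H. Zhang, S. Zhao and R. Zhu, arXiv:2104.13345; G. Spanoudes, M. Constantinou and H. Panagopoulos, arXiv:2401.01182.

[10] D. Gavriel, H. Panagopoulos and G. Spanoudes, arXiv:2406.15446.

[11] E. Bagan and P. Gosdzinsky, Phys. Lett. B **320**, 123 (1994), hep-ph/9305297.

[12] T. Reisz, Commun. Math. Phys. **116**, 81 (1988); Nucl. Phys. B **318**, 417 (1989).

[13] R. Sommer, arXiv:1501.03060, Sec. 1.6.

[14] M. Constantinou and K. Cichy, arXiv:2608.00251.

[15] J. Polchinski, Nucl. Phys. B **231**, 269 (1984); G. Gallavotti and F. Nicolò, Commun. Math. Phys. **100**, 545 (1985); G. Keller and C. Kopper, Commun. Math. Phys. **161**, 515 (1994).

[16] M. Borji and C. Kopper, arXiv:2006.15943.

[17] C. Becchi, hep-th/9607188; U. Ellwanger, Phys. Lett. B **335**, 364 (1994).

[18] M. Lüscher and P. Weisz, hep-lat/9504006, Secs. 5–7.

[19] E. Eichten and B. Hill, Phys. Lett. B **240**, 193 (1990).
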